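\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{rk}{Remark}[section]
\newtheorem*{examp}{Example}

\def\corank{\operatorname{corank}}
\def\Kh{\operatorname{Kh}}
\def\Z{{\mathbb Z}}
\def\0{{\mathbf 0}}
\def\a{{\mathbf a}}
\def\b{{\mathbf b}}

\title{Minimal Representatives of Graph-Links\\ beyond the Alternating Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ilyutko and Manturov proved that an alternating labeled graph without isolated vertices is a minimal representative of its graph-link. We extend this to all adequate graphs. We then construct a graph-valued bracket for graph-links from Kuperberg's $C_2$ skein relations. It shows that a graph satisfying a simple local condition is minimal for every choice of signs and can be recovered, up to signs, from any equivalent graph. As a consequence, almost every labeled graph is the unique minimal representative of its graph-link, up to the fourth graph-move, and that graph-link is not realisable.
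\end{abstract}

\section{Introduction}

Graph-links were introduced by Ilyutko and Manturov~\cite{IM1}; see also Traldi and Zulli~\cite{TZ}. A virtual link diagram with a rotating circuit gives a chord diagram. The Reidemeister moves can be read off its intersection graph, and the resulting moves make sense for all labeled graphs, realisable or not. In~\cite{IM1} the Kauffman bracket was carried over to this setting and used to prove that an alternating graph without isolated vertices has the fewest vertices in its equivalence class.

The theory was later extended to non-orientable atoms. Parity then gave further minimal graphs and the first non-realisable graph-links, see the survey~\cite{IM2}. Ilyutko and Safina~\cite{IS} proved that the labeled second Bouchet graph gives a non-realisable graph-link, and Nikonov~\cite{Nik}, following Bloom~\cite{Blo}, defined Khovanov homology of graph-links. As far as we know, the existing minimality theorems rest either on the span of the Kauffman bracket or on parity. The first method concerns very special graphs. The second needs odd vertices, and a graph-knot with an orientable atom has none for the Gaussian parity.

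In the present paper we go further in two directions. First, we prove that every adequate graph is minimal and that all minimal graphs equivalent to it are adequate (Theorem~\ref{th:adequate}). This contains the theorem of~\cite{IM1}. For classical links the result is due to Thistlethwaite~\cite{Thi}, and our proof applies an argument of Khovanov~\cite{Kho} to Nikonov's complex.

The second direction is the main one. We call a graph \emph{irreducible} if it has no analogue of a loop, a bigon or a triangle. We show that such a graph, with any signs, is minimal, and that every equivalent graph reduces to it by fourth moves, deletion of vertices and changes of signs (Theorem~\ref{th:irred}). Under a further condition the signs are determined too (Theorem~\ref{th:unique}). Almost all labeled graphs satisfy both conditions (Theorem~\ref{th:generic}). So the equivalence problem for graph-links has the simplest possible answer on a set of graphs of density one.

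The tool is a bracket whose values are linear combinations of graphs. Up to normalisation, its relations are those of Kuperberg's $B_2=C_2$ spider with a four-valent vertex~\cite{Kup}. The idea of applying Kuperberg's relations to non-planar diagrams, so that an irreducible diagram reproduces itself, belongs to Kauffman and Manturov~\cite{KM}, who did this for virtual and free knots. Their constructions use the edges of a diagram, and a non-realisable graph has no such edges. We formulate the relations in terms of Bouchet's isotropic systems~\cite{Bou1} and prove that they remain consistent there.

The statement one would most like to have is the analogue of Tait's flyping conjecture, that is, uniqueness of the minimal representative for \emph{every} alternating graph-link. We obtain it only in part; see the end of the paper.

\section{Preliminaries. Basic constructions}

\subsection{Labeled graphs and graph-moves}

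A \emph{labeled graph} $G$ is a finite simple graph in which each vertex carries a sign and a framing from $\Z_2$. Its adjacency matrix $A(G)=(A_{ij})$ is taken over $\Z_2$ and has the framings on the diagonal. Graphs are considered up to isomorphism. A \emph{graph-link} is an equivalence class under the following moves and their inverses~\cite{IM1,IM2}.

$\Omega_g1$. Add an isolated vertex of framing $0$.

$\Omega_g2$. Add two vertices of opposite signs whose rows in the adjacency matrix are equal.

$\Omega_g3$. If the first three vertices $u,v,w$ have signs $-,-,-$, replace
$$
\begin{pmatrix}0&1&1&\0^\top\\1&0&0&\a^\top\\1&0&0&\b^\top\\ \0&\a&\b&B\end{pmatrix}
\quad\text{by}\quad
\begin{pmatrix}0&0&0&(\a+\b)^\top\\0&0&0&\a^\top\\0&0&0&\b^\top\\ \a+\b&\a&\b&B\end{pmatrix}
$$
and give them signs $-,+,+$.

$\Omega_g4$. For adjacent vertices $u,v$ of framing $0$, add $A_{iu}A_{jv}+A_{iv}A_{ju}$ to $A_{ij}$ for all $i,j\notin\{u,v\}$, and replace the signs $(\varepsilon_u,\varepsilon_v)$ by $(-\varepsilon_v,-\varepsilon_u)$.

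$\Omega_g4'$. For a vertex $v$ of framing $1$, add $A_{iv}A_{jv}$ to $A_{ij}$ for all $i,j\ne v$, and change the sign of $v$.

We call the last two the \emph{fourth moves}. A graph is \emph{minimal} if no equivalent graph has fewer vertices, and \emph{realisable} if it is the intersection graph of a chord diagram. Realisability is preserved by the fourth moves and by deletion of vertices, see~\cite{Bou2}.

\begin{rk}
In~\cite{IM1} all framings are zero, which corresponds to orientable atoms. Graphs equivalent in that sense are equivalent in ours, so our theorems apply to both theories.
\end{rk}

Let $G$ have $n$ vertices. A \emph{state} is a set $s$ of vertices, and its \emph{number of circles} is $\corank A(G(s))+1$, where $G(s)$ is the induced subgraph. The $A$-state is the set of negative vertices and the $B$-state is the set of positive ones. Their numbers of circles are denoted by $k(G)$ and $l(G)$. Two states are \emph{neighbours} if they differ in one vertex.

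\begin{dfn}
The graph $G$ is \emph{alternating} if $k(G)+l(G)=n+2$. It is \emph{adequate} if no neighbour of the $A$-state has more than $k(G)$ circles and no neighbour of the $B$-state has more than $l(G)$ circles.
\end{dfn}

The Kauffman bracket is
$$
\langle G\rangle=\sum_s a^{n-2d(s)}(-a^2-a^{-2})^{\corank A(G(s))},
$$
where $d(s)$ is the distance from $s$ to the $A$-state. Adding an isolated vertex of sign $\pm$ by $\Omega_g1$ multiplies it by $-a^{\mp3}$, and the other moves preserve it~\cite{IM1,IM2}.

\subsection{Diagrams and smoothings}

Let $V$ be a finite set. For $v\in V$ let $K_v=\{0,\alpha_v,\beta_v,\gamma_v\}\cong\Z_2^2$ with its symplectic form, and let $K_V$ be the orthogonal sum of the $K_v$. The \emph{weight} of a vector is its number of non-zero components. We call $\alpha_v$ and $\beta_v$ the \emph{angles} at $v$. If $z$ is one of them, $\bar z$ denotes the other.

\begin{dfn}
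A \emph{diagram} is a pair $X=(V,L)$, where $L\subset K_V$ is a Lagrangian subspace. Its \emph{shadow} is its class up to renaming the vertices and interchanging $\alpha_v$ with $\beta_v$ at any of them.

The \emph{smoothing} of $X$ along an angle $z$ at $v$ is the diagram $(V\setminus\{v\},L_z)$, where $L_z$ is the image of $L\cap z^\perp$ under the projection forgetting $K_v$.
\end{dfn}

The subspace $L_z$ is the symplectic reduction of $L$ along $z$, so it is again Lagrangian.

Given a labeled graph $G$ with vertex set $V$, put $(o_v,p_v)=(\alpha_v,\beta_v)$ for positive $v$ and $(o_v,p_v)=(\beta_v,\alpha_v)$ for negative $v$. Let $X(G)=(V,L(G))$, where $L(G)$ is spanned by the vectors
$$
x_v=p_v+\sum_w A_{vw}\,o_w,\qquad v\in V.
$$
Changing the sign of $v$ interchanges $\alpha_v$ and $\beta_v$, so the shadow does not depend on the signs. For a state $s$, let $T_s$ be spanned by the $p_v$ with $v\in s$ and the $o_v$ with $v\notin s$. Then $L(G)\cap T_s\cong\ker A(G(s))$. For the $A$-state $T_s$ is spanned by all the $\alpha_v$, and for the $B$-state by all the $\beta_v$.

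\begin{lem}\label{lem:dict}
\textup{(1)} The diagrams $X(G)$ and $X(H)$ coincide up to renaming vertices if and only if $G$ and $H$ are related by fourth moves.

\textup{(2)} If the shadow of $X(G)$ is obtained from $X(H)$ by successive smoothings, then $G$ is obtained from $H$ by fourth moves, deletions of vertices and changes of signs.
\end{lem}

\begin{proof}
(1) A graph is determined by its diagram and the choice of the angles $o_v$. Interchanging $o_v$ and $p_v$ for all $v\in s$ gives another graph with the same diagram exactly when $L\cap T_s=0$, that is, when $A(G(s))$ is non-singular. Solving for the new vectors $x_v$ shows that this operation is $\Omega_g4'$ when $s=\{v\}$. When $s=\{u,v\}$ and both framings are zero, it is $\Omega_g4$ with the names $u,v$ interchanged. Every non-empty non-singular $s$ contains a non-singular set of one of these two kinds, and we conclude by induction on $|s|$.

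(2) Smoothing along $o_v$ deletes $v$. If the row of $v$ is zero, smoothing along $p_v$ does the same. Otherwise $v$ lies in a non-singular set: take $\{v\}$ if $v$ has framing $1$, and $v$ together with an adjacent vertex if not. So fourth moves turn the angle $p_v$ into $o_v$. It remains to apply~(1).
\end{proof}

\subsection{Short cycles and the third move}

\begin{dfn}
A \emph{cycle} of $X=(V,L)$ is a non-zero vector of $L$ all of whose non-zero components are angles. Cycles of weights $1,2,3$ are called \emph{loops}, \emph{bigons} and \emph{triangles}, and together \emph{short cycles}. A diagram or a shadow is \emph{irreducible} if it has no short cycles. A graph $G$ is irreducible if $X(G)$ is.
\end{dfn}

Considering the sums of at most three vectors $x_v$, we see that a graph with zero framings is irreducible if and only if
\begin{enumerate}
\item[(a)] every vertex has degree at least $3$;
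\item[(b)] the neighbourhoods of any two non-adjacent vertices differ in at least two vertices;
\item[(c)] for any three distinct vertices, some vertex is adjacent to an odd number of them.
\end{enumerate}

Let $x=z_1+z_2+z_3$ be a triangle of $X=(V,L)$, with $z_i$ an angle at the vertex $i$, and put $x'=\bar z_1+\bar z_2+\bar z_3$. Here and below $\{i,j,k\}=\{1,2,3\}$. Define a linear map $\tau\colon x^\perp\to K_V/\langle x'\rangle$ which is the identity at the other vertices and satisfies
$$
\tau(z_i)=z_j+z_k,\qquad \tau(\bar z_j+\bar z_k)=\bar z_i .
$$
Let $L'\subset K_V$ be the preimage of $\tau(L)$, and put $X'=(V,L')$.

\begin{lem}\label{lem:third}
Let $\widetilde G$ be obtained from $G$ by $\Omega_g3$, and take $X=X(G)$ and $x=x_u=\alpha_u+\beta_v+\beta_w$. Then $X(\widetilde G)$ is $X'$ with $\alpha$ and $\beta$ interchanged at the three vertices of $x$, up to renaming. Moreover, the smoothing of $X'$ along $z_i$ is the smoothing of $X$ along $\bar z_i$ with the vertices $j$ and $k$ transposed.
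\end{lem}

\begin{proof}
Here $z_1=p_u$, $z_2=o_v$, $z_3=o_w$. Write $\a$ also for $\sum_t\a_to_t$, and similarly for $\b$. The map $\tau$ sends $x_u$ to $0$, sends $x_v$ to $\bar z_3+\a$, and sends $x_w$ to $\bar z_2+\b$. In each other vector $x_t$ it replaces $\a_tz_2+\b_tz_3$ by $(\a_t+\b_t)z_1+\a_tz_3+\b_tz_2$. Hence $L'$ also contains $\bar z_1+\a+\b$. These are the generators of $L(\widetilde G)$ if we take $z_1,z_3,z_2$ as the angles $o_u,o_v,o_w$ of $\widetilde G$. With the signs $-,+,+$ this gives the first assertion.

For the second, let $i=1$. A vector of $L\cap\bar z_1^\perp$ has the form
$$
y_0+\xi_2z_2+\xi_3z_3+\eta_2(\bar z_1+\bar z_2)+\eta_3(\bar z_1+\bar z_3),
$$
with $y_0$ supported at the other vertices. Then
$$
y_0+\xi_2(z_1+z_3)+\xi_3(z_1+z_2)+\eta_2\bar z_3+\eta_3\bar z_2\in L'\cap z_1^\perp .
$$
After forgetting the vertex $1$, these two vectors differ by the transposition of $2$ and $3$. So one Lagrangian subspace is contained in the other, and they are equal.
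\end{proof}

\section{The skein relations}

Put
$$
h=a+a^{-1},\qquad \lambda=h^3-3h=a^3+a^{-3},\qquad \mu=2-h^2,\qquad \delta=-h\lambda .
$$
For an angle $z$, let $S_zX$ be the smoothing of $X$ along $z$, multiplied by $\delta$ if $z\in L$. Let $Z$ be a set of angles at distinct vertices. By induction, applying the $S_z$ with $z\in Z$ in any order gives $\delta^{\dim(L\cap\langle Z\rangle)}$ times the diagram whose subspace is the projection of $L\cap Z^\perp$. So these operators commute.

A cycle not passing through the vertex of $z$ remains a cycle after smoothing along $z$. A cycle $x\ne z$ containing $z$ becomes the cycle $x+z$.

When angles $z_1,z_2,\dots$ at distinct vertices $1,2,\dots$ have been fixed, we write
$$
c_i=S_{z_i},\qquad d_i=S_{\bar z_i}.
$$
Expressions such as $c_1d_2X$ are regarded as elements of the vector space $\mathcal M$ over $\mathbb Q(a)$ whose basis is the set of all shadows.

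\begin{lem}\label{lem:sym}
\textup{(1)} If $z_1\in L$, then $c_1X=\delta\,d_1X$.

\textup{(2)} If $z_1+z_2\in L$, then the transposition $z_1\leftrightarrow z_2$, $\bar z_1\leftrightarrow\bar z_2$ preserves $L$. In particular, $d_1X=d_2X$ and $c_1d_2X=d_1c_2X$.

\textup{(3)} If $\gamma_1+\gamma_2\in L$, then interchanging the two angles at each of the vertices $1,2$ preserves $L$.
\end{lem}

\begin{proof}
In (1) we have $L=\langle z_1\rangle\oplus L_0$, both smoothings give $L_0$, and $\bar z_1\notin L$. In (2) and (3), every vector of $L$ is orthogonal to the given vector, and so the map changes it by a multiple of that vector.
\end{proof}

For a short cycle $x$ of $X$ define
\begin{equation}\label{eq:rules}
\rho_xX=\begin{cases}
\lambda\,d_1X,& x=z_1,\\
(-h+\mu c_1)\,d_2X,& x=z_1+z_2,\\
(c_1d_2+c_2d_3+c_3d_1+h\,c_1c_2d_3)X,& x=z_1+z_2+z_3 .
\end{cases}
\end{equation}
By Lemma~\ref{lem:sym}(2), this does not depend on the numbering of the vertices of $x$. For a triangle, note that $z_j+z_k$ is a bigon of $c_iX$, so $c_id_jX=c_id_kX$ and $c_ic_jd_kX=c_ic_kd_jX$.

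Put $r_x(X)=X-\rho_xX$. Let $\mathcal R_n\subset\mathcal M$ be spanned by all $r_x(X)$ for which $X$ has at most $n$ vertices. In the next two lemmas $X$ has $n$ vertices and $\equiv$ means congruence modulo $\mathcal R_{n-1}$.

\begin{lem}\label{lem:proj}
Let $Z=\{z_1,\dots,z_m\}$ be a set of angles at distinct vertices which contains all angles of a short cycle $x$. Put $\pi_i=1+c_i/h$ and $\Pi=\pi_1\cdots\pi_m$, and let $\Pi_2$ be this product with $\pi_2$ omitted. Then
$$
r_x(X)\equiv\begin{cases}\Pi X,& x\text{ is a loop or a triangle},\\
\Pi X+h\,\Pi_2d_2X,& x=z_1+z_2.\end{cases}
$$
\end{lem}

\begin{proof}
First let $Z$ consist of the angles of $x$. For a loop, $\pi_1X=X-\lambda d_1X$.

For a bigon put $e=c_1d_2X$. Then $c_1X\equiv c_2X\equiv\lambda e$ and $c_1c_2X=\delta e$. Hence
$$
\pi_1\pi_2X+h\pi_1d_2X\equiv X+h\,d_2X+(\lambda/h+1)e=r_x(X).
$$

For a triangle put $f_i=c_id_jX$ and $f=c_1c_2d_3X$. Then
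\begin{equation}\label{eq:tri}
c_iX\equiv-hf_i+\mu f,\qquad c_ic_jX\equiv\lambda f,\qquad c_1c_2c_3X=\delta f .
\end{equation}
Hence $\Pi X\equiv X-\sum f_i+(3\mu/h+2\lambda/h^2)f$, and the last coefficient equals $-h$.

For a general $Z$, expand the additional factors $\pi_i$. Each new summand is a multiple of the expression just considered, taken for a smaller diagram that still has the cycle $x$. So it lies in $\mathcal R_{n-1}$.
\end{proof}

\begin{lem}\label{lem:confl}
For any two short cycles $x,y$ of $X$ we have $\rho_xX\equiv\rho_yX$.
\end{lem}

\begin{proof}
Assume $x\ne y$. Since $x\perp y$, the number of common vertices at which $x$ and $y$ have different angles is even. So it is $0$ or $2$.

Suppose it is $0$. Apply Lemma~\ref{lem:proj} with $Z$ the set of all angles of $x$ and $y$.
\begin{enumerate}
\item If neither cycle is a bigon, then $r_x(X)\equiv\Pi X\equiv r_y(X)$.

\item Let $x=z_1+z_2$ and let $y$ be a loop or a triangle. One of $y$ and $x+y$ avoids the vertex $2$. It has odd weight at most $3$, and it is a cycle of $d_2X$ with angles in $Z\setminus\{z_2\}$. By Lemma~\ref{lem:proj} for $d_2X$, we get $\Pi_2d_2X\equiv0$. Again $r_x(X)\equiv\Pi X\equiv r_y(X)$.

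\item Let $x=z_1+z_2$ and $y=z_2+z_3$. We must compare $\pi_2\pi_3d_1X$ with $\pi_1\pi_2d_3X$. They are equal by Lemma~\ref{lem:sym}(2), since $z_1+z_3\in L$.

\item Let $x=z_1+z_2$ and $y=z_3+z_4$. Lemma~\ref{lem:proj} for $d_2X$ and $d_4X$ shows that both $r_x(X)$ and $r_y(X)$ are congruent to $\Pi X-h^2\pi_1\pi_3d_2d_4X$.
\end{enumerate}

Now suppose that $x$ contains $z_1,z_2$ and $y$ contains $\bar z_1,\bar z_2$. In the formula for $\rho_y$ the letters $c$ and $d$ change places. Up to interchanging $x$ and $y$, three cases remain.
\begin{enumerate}
\setcounter{enumi}{4}
\item If $x+y=\gamma_1+\gamma_2$, the symmetry of Lemma~\ref{lem:sym}(3) takes $x$ to $y$. So $\rho_xX=\rho_yX$.

\item Let $x=z_1+z_2$ and $y=\bar z_1+\bar z_2+\bar z_3$. The diagram $d_2X$ has the bigon $\bar z_1+\bar z_3$, so $d_2X\equiv(-h+\mu d_3)c_1d_2X$. Therefore
$$
\rho_xX\equiv(2c_1d_2-h\mu\,c_1d_2d_3)X .
$$
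On the other hand, $\rho_yX=(d_1c_2+d_2c_1+d_3c_1+h\,c_1d_2d_3)X$. The first two terms are equal by Lemma~\ref{lem:sym}(2). The third has the loop $z_2$, so it is congruent to $\lambda c_1d_2d_3X$. It remains to note that $\lambda+h=-h\mu$.

\item Let $x=z_1+z_2+z_3$ and $y=\bar z_1+\bar z_2+\bar z_4$, with $3$ and $4$ distinct vertices. We have $\rho_xX=(c_1d_2+d_1c_2+d_1c_3+h\,d_1c_2c_3)X$. The third term has the bigon $\bar z_2+\bar z_4$, so it is congruent to $(-h+\mu d_4)d_1c_2c_3X$. This and the symmetric computation give
\begin{align*}
\rho_xX&\equiv(c_1d_2+d_1c_2+\mu\,d_1c_2c_3d_4)X,\\
\rho_yX&\equiv(c_1d_2+d_1c_2+\mu\,c_1d_2c_3d_4)X .
\end{align*}
The last terms are equal, because $z_1+z_2$ is a bigon of $c_3d_4X$.\qedhere
\end{enumerate}
\end{proof}

\begin{prop}\label{pr:normal}
There is a linear map $\Phi\colon\mathcal M\to\mathcal M$ which fixes every irreducible shadow and vanishes on every $r_x(X)$. Each $\Phi(X)$ is a $\Z[a^{\pm1}]$-linear combination of irreducible shadows obtained from $X$ by zero or more smoothings.
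\end{prop}

\begin{proof}
We argue as in the diamond lemma. Suppose $\Phi$ is defined on shadows with fewer than $n$ vertices and vanishes on $\mathcal R_{n-1}$. For $X$ with $n$ vertices put $\Phi(X)=X$ if $X$ is irreducible. Otherwise put $\Phi(X)=\Phi(\rho_xX)$ for a short cycle $x$. By Lemma~\ref{lem:confl} this does not depend on $x$, so $\Phi$ vanishes on $\mathcal R_n$. The last assertion follows from~\eqref{eq:rules}.
\end{proof}

\section{The $C_2$ bracket of a graph-link}

\begin{dfn}
The \emph{$C_2$ bracket} of a labeled graph $G$ is
$$
[G]=\Phi\Bigl(\prod_{v}\bigl(1+aS_{\alpha_v}+a^{-1}S_{\beta_v}\bigr)X(G)\Bigr).
$$
\end{dfn}

Thus each vertex is either kept or smoothed in one of two ways, and the resulting shadows are then reduced.

\begin{theorem}\label{th:inv}
The $C_2$ bracket is invariant under $\Omega_g2$, $\Omega_g3$ and the fourth moves. Adding an isolated vertex of sign $\pm$ by $\Omega_g1$ multiplies it by $-a^{\mp5}$.
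\end{theorem}

\begin{proof}
For the fourth moves this follows from Lemma~\ref{lem:dict}(1). For the other moves we first expand the factors at the vertices not involved. These smoothings commute with the remaining ones and preserve the short cycle of the move. So it suffices to treat one summand $X$. We write $\equiv$ for equality after applying $\Phi$.
\begin{enumerate}
\item The vertex added by $\Omega_g1$ has the loop $z_1=p_1$, and $d_1$ deletes it. Put $t=a^{-1}$ if the vertex is positive and $t=a$ if it is negative. Then
$$
(1+tc_1+t^{-1}d_1)X\equiv(\lambda+t\delta+t^{-1})d_1X=-t^5d_1X .
$$

\item Let $1$ be the negative and $2$ the positive vertex added by $\Omega_g2$. They give the bigon $z_1+z_2=\alpha_1+\beta_2$, and $d_1d_2$ deletes them. With $e=c_1d_2X$ we get
\begin{multline*}
(1+ac_1+a^{-1}d_1)(1+a^{-1}c_2+ad_2)X\\
\equiv d_1d_2X+(-h+a+a^{-1})d_2X+(\mu+h\lambda+\delta+a^2+a^{-2})e .
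\end{multline*}
Both coefficients in parentheses vanish.

\item For $\Omega_g3$ we use the notation of Lemma~\ref{lem:third}. Put $(t_1,t_2,t_3)=(a,a^{-1},a^{-1})$ and
\begin{gather*}
w_i=d_iX,\qquad e_i=c_id_jd_kX,\qquad f_i=c_id_jX,\qquad g_i=d_jd_kX,\\
f=c_1c_2d_3X,\qquad g=d_1d_2d_3X .
\end{gather*}
Expand $\prod_i(1+t_ic_i+t_i^{-1}d_i)X$, using \eqref{eq:rules} and \eqref{eq:tri}. The coefficient of $f_i$ is
$$
1-ht_i+t_i(t_j^{-1}+t_k^{-1})=t_j^{-1}t_k^{-1};
$$
both sides equal $a^2$ for $i=1$ and $1$ for $i=2,3$. The coefficient of $f$ is
$$
h+\mu(a+2a^{-1})+\lambda(2+a^{-2})+\delta a^{-1}+(2a+a^{-3})=a .
$$
So the product is congruent to
\begin{equation}\label{eq:R3}
\sum_i\Bigl(t_i^{-1}w_i+t_it_j^{-1}t_k^{-1}e_i+t_j^{-1}t_k^{-1}(f_i+g_i)\Bigr)+a(f+g).
\end{equation}
After the move, the product to be expanded is $\prod_i(1+t_id_i+t_i^{-1}c_i)X'$, and $X'$ has the triangle $x'$. So we obtain \eqref{eq:R3} with primed terms, defined by interchanging $c$ with $d$ and replacing $X$ by $X'$.

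By Lemma~\ref{lem:third}, $c_iX'$ equals $d_iX$ with the vertices $j,k$ transposed. Before the other vertices are smoothed, neither side has a factor $\delta$, since $\bar z_i\not\perp x$ and $z_i\not\perp x'$. The equality persists under all further smoothings. Hence
$$
w_i'=w_i,\quad e_i'=e_i,\quad f_i'=g_i,\quad g_i'=f_i,\quad f'=g,\quad g'=f,
$$
and \eqref{eq:R3} is unchanged.\qedhere
\end{enumerate}
\end{proof}

\section{Minimal representatives of graph-links}

\subsection{Adequate graphs}

We use the following result of Nikonov~\cite{Nik}. To each state $s$ of $G$ one assigns a $\Z_2$-space $U(s)$ of dimension $\corank A(G(s))$. The exterior algebras $\bigwedge U(s)$ form a complex, in which the degree of $s$ is its distance from the $B$-state. For neighbours $s,s'$ of degrees $i$ and $i+1$, the component $\bigwedge U(s)\to\bigwedge U(s')$ of the differential is
\begin{itemize}
\item an injective map $\omega\mapsto\xi\wedge\omega$, where $U(s)=U(s')/\langle\xi\rangle$, if the dimension goes up;
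\item induced by a surjection $U(s)\to U(s')$, if the dimension goes down;
\item zero, if the dimension does not change.
\end{itemize}
The homology $\Kh^*(G)$ is preserved by all moves up to a shift of degree. The shift is $+1$ when a negative vertex is added by $\Omega_g1$ or a pair is added by $\Omega_g2$. It is $0$ when a positive vertex is added by $\Omega_g1$, and for $\Omega_g3$ and the fourth moves.

\begin{lem}\label{lem:kh}
A graph $G$ on $n$ vertices is adequate if and only if $\Kh^0(G)\ne0$ and $\Kh^n(G)\ne0$.
\end{lem}

\begin{proof}
If a neighbour of the $B$-state has more circles, the differential is injective in degree $0$. If none has, the differential kills the top exterior power in degree $0$. If a neighbour of the $A$-state has more circles, the differential is onto in degree $n$. If none has, its image in degree $n$ does not contain $1$.
\end{proof}

\begin{theorem}\label{th:adequate}
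Every adequate graph $G$ is minimal. Every minimal graph $H$ equivalent to $G$ is adequate and satisfies $\langle H\rangle=\langle G\rangle$, $k(H)=k(G)$ and $l(H)=l(G)$.
\end{theorem}

\begin{proof}
Let $G$ have $n$ vertices, and let $H$ be an equivalent graph with $m$ vertices. In a sequence of moves from $G$ to $H$, let $\nu_+$, $\nu_-$, $\nu_2$ count additions minus removals of positive isolated vertices, negative isolated vertices and pairs, respectively. By Lemma~\ref{lem:kh}, $\Kh^*(H)$ is non-zero in degrees $j=\nu_-+\nu_2$ and $j+n$. Hence $j\geqslant0$ and $j+n\leqslant m$, so $G$ is minimal.

If $m=n$, then $j=0$ and $H$ is adequate by Lemma~\ref{lem:kh}. Since also $\nu_++\nu_-+2\nu_2=0$, we get $\nu_+=\nu_-$ and so $\langle H\rangle=\langle G\rangle$.

The numbers of circles of neighbouring states differ by at most one. So in an adequate graph a state at distance $d\geqslant1$ from the $A$-state has at most $k(G)+d-1$ circles. It follows, as in~\cite{IM1}, that the highest degree of $\langle G\rangle$ is $n+2k(G)-2$. Likewise the lowest degree is $-n-2l(G)+2$. The same holds for $H$, which completes the proof.
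\end{proof}

\subsection{Irreducible graphs}

\begin{theorem}\label{th:irred}
Let $G$ be an irreducible graph, and let $H$ be obtained from $G$ by graph-moves and changes of signs. Then $G$ can be obtained from $H$ by fourth moves, deletions of vertices and changes of signs. In particular:
\begin{enumerate}
\item[\textup{(1)}] $G$ is minimal;
\item[\textup{(2)}] every minimal graph equivalent to $G$ differs from it by fourth moves and changes of signs;
\item[\textup{(3)}] if $G$ is not realisable, then no graph equivalent to $G$ is realisable.
\end{enumerate}
\end{theorem}

\begin{proof}
The coefficients of the $C_2$ bracket lie in $\Z[a^{\pm1}]$, so we may put $a=1$. The bracket then does not depend on the signs, and Theorem~\ref{th:inv} gives $[H]=\pm[G]$.

The shadow of $X(G)$ occurs in $[G]$ with coefficient $1$, because it is irreducible and all other summands have fewer vertices. So it occurs in $[H]$. By Proposition~\ref{pr:normal} it is obtained from $X(H)$ by smoothings, and Lemma~\ref{lem:dict}(2) applies.
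\end{proof}

\begin{rk}
Forgetting the signs gives the free graph-links of~\cite{IM2}. Theorem~\ref{th:irred} says that an irreducible graph is the unique minimal representative of its free graph-link, up to fourth moves. This is the analogue for graph-links of the conjecture of Kauffman and Manturov~\cite{KM} on free knot diagrams of girth at least $4$. We do not claim that conjecture itself, since graphs do not see mutations.
\end{rk}

It remains to recover the signs.

\begin{dfn}
An irreducible graph $G$ on $n$ vertices is \emph{rigid} if the $2n$ smoothings of $X(G)$ along single angles are irreducible and have pairwise distinct shadows.
\end{dfn}

\begin{theorem}\label{th:unique}
Let $G$ be irreducible, and let $H$ be a minimal graph equivalent to $G$.
\begin{enumerate}
\item[\textup{(1)}] If $G$ is rigid, then $H$ is obtained from $G$ by fourth moves.
\item[\textup{(2)}] If $G$ is alternating, then $H$ is obtained from $G$ by reversing all signs in some connected components and applying fourth moves. If moreover $G$ is connected and $k(G)\ne l(G)$, fourth moves suffice.
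\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{th:irred} we may assume that $H$ is $G$ with the signs changed on a set $W$. Write $X=X(G)=(V,L)$.

(1) We have $[H]=(-a^5)^j[G]$ for some $j$. Comparing the coefficients of $X$ gives $j=0$. If $v\in W$, the shadow $S_{\alpha_v}X$ has coefficient $a$ in $[G]$ and $a^{-1}$ in $[H]$. Hence $W$ is empty.

(2) Let $P$ be the projection of $K_V$ onto the span of the $\alpha_v$ along the span of the $\beta_v$. The equality $k(G)+l(G)=n+2$ says that $L$ is the sum of its intersections with these two spans, that is, $P(L)\subset L$.

If a neighbour of the $A$-state had more circles, $L$ would contain a sum of one $\beta_v$ and some angles $\alpha_w$. Then $\beta_v$ would be a loop. The same applies to the $B$-state, so $G$ is adequate. By Theorem~\ref{th:adequate}, $H$ has the same numbers $k$ and $l$, so it is alternating.

Thus $L$ is also invariant under the projection $P'$ defined by the signs of $H$. Now $P+P'$ is the projection onto $K_W$. Applying it to $x_v$ with $v\notin W$ gives $\sum_{w\in W}A_{vw}o_w\in L$, and this vector must be zero. So $W$ is a union of components. Finally, reversing all signs interchanges $k$ and $l$.
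\end{proof}

\subsection{Almost all graphs}

\begin{theorem}\label{th:generic}
Consider all labeled graphs on $\{1,\dots,n\}$, or all those with zero framings. In both cases the proportion of rigid non-realisable graphs tends to $1$ as $n\to\infty$. So almost every labeled graph is, up to fourth moves, the unique minimal representative of its graph-link, and this graph-link is not realisable.
\end{theorem}

\begin{proof}
At most $(2n)!$ simple graphs on $\{1,\dots,n\}$ are realisable, which is a vanishing proportion. By Theorems~\ref{th:irred} and~\ref{th:unique}, it remains to prove that almost all graphs are rigid.

Choose $L$ uniformly among all Lagrangian subspaces of $K_V$. In the case of zero framings, choose it among those on which the quadratic form counting the components $\gamma_v$ modulo $2$ vanishes. There are $\prod_{i=1}^n(2^i+1)$ and $\prod_{i=0}^{n-1}(2^i+1)$ such subspaces, respectively. This is less than five times the number of adjacency matrices, and for fixed signs different matrices give different subspaces. So it suffices to show that $X=(V,L)$ is rigid with probability tending to $1$.

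Let $U$ be a subspace with $\Pr(U\subset L)>0$. By Witt's theorem, given $U\subset L$, all non-zero vectors of $U^\perp/U$ (all non-zero singular vectors, in the second case) are equally likely to lie in $L/U$. Counting them gives
\begin{equation}\label{eq:witt}
\Pr(y\in L\mid U\subset L)\leqslant2^{\dim U+1-n}\qquad\text{for }y\notin U .
\end{equation}

There are at most $2^{0.63n}$ vectors of weight at most $n/10$. By~\eqref{eq:witt}, with probability tending to $1$ no non-zero one lies in $L$. Assume this, and let $n\geqslant40$. Then $X$ and its $2n$ smoothings are irreducible. Also, $L$ projects onto $K_M$ whenever $|M|\leqslant n/10$, since the orthogonal complement of the projection in $K_M$ is $L\cap K_M=0$.

Suppose the smoothings along two angles $z\ne z'$ have the same shadow. Then there is a linear map $\varphi$ of $K_V$, permuting the summands $K_v$ and the angles, such that $\varphi z=z'$ and
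\begin{equation}\label{eq:phi}
\varphi\bigl((L\cap z^\perp)+\langle z\rangle\bigr)=(L\cap z'^\perp)+\langle z'\rangle .
\end{equation}
Let $M$ be the set of $v$ for which $\varphi$ is not the identity on $K_v$, and put $m=|M|$. If $m\leqslant n/10$, choose $y\in L$ whose projection to $K_M$ is $z$. Then $y+\varphi y=z+z'$, and $\varphi y\in L+\langle z'\rangle$ by~\eqref{eq:phi}. So $z$ or $z+z'$ lies in $L$, a contradiction. Hence $m>n/10$. Moreover, $\varphi(L\cap z^\perp)$ and $L\cap z'^\perp$ are hyperplanes in the space~\eqref{eq:phi}, so $\dim(L\cap\varphi^{-1}L)\geqslant n-2$.

We now fix $\varphi$ with $m>n/10$ and bound the unconditional probability of the last inequality. Considering the orbits of $\varphi$ on $M$, we see that $1+\varphi$ has rank at least $m$. Put $t=\lfloor\sqrt n\rfloor$. For $\dim U\leqslant2t$ we claim that
$$
\sum_{y\in K_V}\Pr(y,\varphi y\in L\mid U\subset L)\leqslant2^{4t+4+n-m}.
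$$
The vectors $y\in U$ contribute at most $2^{2t}$. Those for which $y$ and $\varphi y$ are independent modulo $U$ contribute at most $2^{4t+3}$, by two applications of~\eqref{eq:witt}. Each remaining $y$ has $\varphi y\in U$ or $y+\varphi y\in U$. There are at most $2^{2t+1+2n-m}$ of these, and each contributes at most $2^{2t+1-n}$. This proves the claim.

Let $N=|L\cap\varphi^{-1}L|$. Summing over $t$-tuples of vectors, one vector at a time, we see that the expectation of $N^t$ is at most $2^{t(4t+4+n-m)}$. By Markov's inequality,
$$
\Pr(N\geqslant2^{n-2})\leqslant2^{t(4t+6-n/10)}=2^{-(1/10+o(1))n^{3/2}} .
$$
There are only $2^nn!$ maps $\varphi$, which completes the proof.
\end{proof}

\subsection{Examples and an open question}

All framings below are zero. Conditions (a)--(c) hold for every graph of girth at least $5$ and minimal degree at least $3$. So all such graphs are minimal, whatever their signs.

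\begin{examp}
The graph of the three-dimensional cube satisfies (a) and (b), and (c) holds because its degrees are odd. Deleting a vertex gives the non-realisable graph $G_7$ of~\cite{IM1}. So for every choice of signs the cube is a minimal representative of a non-realisable graph-link. With all signs positive it is not adequate. With opposite signs on the two colour classes it is alternating and isomorphic to its mirror image. By Theorem~\ref{th:unique}(2) it is then the unique minimal representative up to fourth moves.
\end{examp}

\begin{examp}
Let $G$ have vertex set $\Z_{13}$, with $i$ adjacent to $j$ when $i-j$ is a non-zero square. All degrees equal $6$. Adjacent vertices have two common neighbours and non-adjacent ones have three, which gives (a) and (b). A triple violating (c) would be independent and would have exactly nine neighbours. It would therefore extend to an independent set of size four, and $G$ has none. So $G$ is irreducible.

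Over the integers $\det(A(G)+E)=7\cdot3^6$, where $E$ is the identity matrix. This is odd, so $G$ represents a graph-knot in the sense of~\cite{IM1}. The neighbourhood of a vertex induces a hexagon, whereas in a realisable graph it induces a permutation graph. Hence every choice of signs on $G$ gives a non-realisable graph-knot with an orientable atom and minimal number of vertices $13$.
\end{examp}

Flypes are mutations, so they are invisible on the level of graphs. The flyping conjecture for graph-links therefore reads: \emph{two equivalent alternating graphs without isolated vertices are related by fourth moves.} Theorem~\ref{th:unique} proves this for rigid graphs and for connected irreducible graphs with $k\ne l$. For the other irreducible graphs it proves it up to mirror images of components. We have neither a proof nor a counterexample in general. A classical diagram always has a face with at most three sides, so its $C_2$ bracket is a scalar, and the method of this paper cannot settle that case.

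\end{document}
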